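\documentclass{elsarticle}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\oR}{\mathbb R}
\newcommand{\SSS}{\mathcal S}
\newcommand{\EE}{\mathcal E}
\newcommand{\WW}{\mathcal W}
\newcommand{\sfT}{{\sf T}}
\newcommand{\egd}{{\rm egd}}
\newcommand{\tw}{{\rm tw}}
\newcommand{\sla}{{\rm la}_{\boxtimes}}
\newcommand{\lda}{{\rm la}_{\square}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\Diag}{{\rm Diag}}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{frontmatter}
\title{A quadratic tree-width bound for graphs with low-rank optimal solutions to semidefinite programs over the elliptope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extreme Gram dimension $\egd(G)$ is the least $r$ such that every linear function supported on the edges of $G$ is maximized over the elliptope by a matrix of rank at most $r$. E.-Nagy, Laurent and Varvitsiotis bounded it from above by the tree-width-like parameter $\sla(G)$, and their main theorem is a converse for $r=2$. We prove a converse for every $r$: if $\egd(G)\le r$, then $\sla(G)\le \tw(G)+1\le r(3r+10)/4$. The exponent 2 is optimal, and the bound on the tree-width is within a factor $3/2+o(1)$ of optimal. The same bound holds for the parameter $\nu(G)$ of Colin de Verdi\`ere, again with optimal exponent. For both parameters, the best previous bound came from the grid minor theorem and had order $r^6$, up to logarithmic factors. We also show that $\egd(G)=(1-o(1))\sqrt{2n}$ for graphs on $n$ nodes whose connectivity grows faster than $\sqrt n$.
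\end{abstract}

\begin{keyword}
semidefinite programming, correlation matrix, graph minor, tree-width, Colin de Verdi\`ere parameter, Grothendieck constant.
\end{keyword}
\end{frontmatter}

\section{Introduction}

\subsection{Semidefinite programs over the elliptope}

Let $\SSS^n$ be the space of real symmetric $n\times n$ matrices. The {\em elliptope} $\EE_n$ consists of the positive semidefinite (psd) matrices in $\SSS^n$ with unit diagonal. A graph $G=([n],E)$ with edge weights $w\in\oR^E$ gives rise to the semidefinite program
\begin{equation}\label{sdp}
\max\ \sum_{ij\in E}w_{ij}X_{ij}\quad\text{s.t.}\quad X\in\EE_n .
\end{equation}
The best known example is the relaxation of max-cut used by Goemans and Williamson \cite{GW}, which is exact when it has an optimal solution of rank one. More generally, \eqref{sdp} relaxes the problem of finding a ground state of a spin system with spins in $\oR^r$, and it is exact when it has an optimal solution of rank at most $r$.

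By the bound of Barvinok \cite{Bar} and Pataki \cite{Pat}, some optimal solution has a rank $r$ with $\binom{r+1}{2}\le n$. Bhardwaj and Narayanan \cite{BN} recently showed that this cannot be improved even for unweighted max-cut instances. For particular graphs, however, much smaller ranks suffice. This paper is about the structure of these graphs.

\subsection{The extreme Gram dimension and tree-width}

The following parameter is due to E.-Nagy, Laurent and Varvitsiotis.

\begin{definition}\cite{ELV}
The {\em extreme Gram dimension} $\egd(G)$ is the least $r\ge1$ such that \eqref{sdp} has an optimal solution of rank at most $r$ for every choice of $w$.
\end{definition}

Thus $\egd(G)\le r$ says that the rank-$r$ Grothendieck constant of $G$ equals 1. It is proved in \cite{ELV} that $\egd(\cdot)$ is minor monotone and that
\begin{equation}\label{eqKn}
\egd(K_n)=\max\left\{r:\tbinom{r+1}{2}\le n\right\}.
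\end{equation}
Let $\sla(G)$ be the least $k$ such that $G$ is a minor of the strong product of a tree with $K_k$. Define $\lda(G)$ in the same way using the Cartesian product, and write $\tw(G)$ for the tree-width. Then, by \cite{ELV} and \cite{CdV},
\begin{equation}\label{eqchain}
\egd(G)\le\sla(G)\le\lda(G)\le\tw(G)+1\le 2\,\sla(G).
\end{equation}
The main result of \cite{ELV} reverses the first inequality in rank two. It involves two graphs $F_3$ and $H_3$ on six nodes.

\begin{theorem}\cite{ELV}\label{thmELV}
Let $G\neq K_{3,3}$ be 2-connected with at least six nodes. Then
$$\egd(G)\le2\iff G\text{ has neither }F_3\text{ nor }H_3\text{ as a minor}\iff\sla(G)\le2.$$
\end{theorem}

For large $r$ the conditions $\egd(G)\le r$ and $\sla(G)\le r$ are far from equivalent, since \eqref{eqKn} and \eqref{eqchain} show that $\sla(K_n)$ is quadratic in $\egd(K_n)$. So the form that Theorem \ref{thmELV} takes for general $r$ is a bound on $\sla(G)$, or on $\tw(G)$, in terms of $\egd(G)$. A quadratic bound is the best one can hope for.

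\subsection{Relation with the parameter $\nu$ and with grid minors}

Colin de Verdi\`ere \cite{CdV} defined $\nu(G)$ as the largest corank of a psd matrix $Z$ whose nonzero off-diagonal entries are exactly at the edges of $G$ and which has the {\em Strong Arnold Property}: no nonzero symmetric matrix $X$ vanishing on the diagonal and on the edges satisfies $ZX=0$. He showed that $\nu(\cdot)$ is minor monotone and that $\nu(G)\le\lda(G)$.

To our knowledge, the upper bounds on the tree-width in terms of $\egd(G)$ or $\nu(G)$ known for general $r$ all go through the grid minor theorem; see \cite{CdV} and \cite[Section 5]{OT} for $\nu$. The triangular grid with $r$ nodes on each side has $\egd=\nu=r$, and it is a minor of the square grid of side $2r$ \cite{CdV,ELV}. Hence the theorem of Chuzhoy and Tan \cite{CT} bounds the tree-width of the graphs with $\egd(G)\le r$ or $\nu(G)\le r$ by $r^9$ times a power of $\log r$. A recent preprint of Hajiaghayi \cite{Haj} lowers the exponent to 6. This approach cannot give a quadratic bound, because there are graphs of tree-width $\Omega(r^2\log r)$ with no grid minor of side $r$ \cite{RST}.

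\subsection{Contributions and outline of the paper}

Our main result (Theorem \ref{thmmain}) is that every graph $G$ satisfies
$$\sla(G)\le\tw(G)+1\le\frac{r(3r+10)}{4},\qquad\text{where } r=\min\{\egd(G),\nu(G)\}.$$
Complete graphs with $\egd(G)=r$ reach $\tw(G)+1=r(r+3)/2$. So the largest tree-width of a graph with $\egd(G)\le r$ is $\Theta(r^2)$, and so is the largest value of $\sla(G)$. The exponent is optimal for $\nu$ as well.

We do not determine the best leading constant in the bound on the tree-width in terms of $\egd(G)$. It lies between $1/2$ and $3/4$, and we conjecture that it is $1/2$. Theorem \ref{thmconn} confirms this value for highly connected graphs. We also do not list the forbidden minors for any $r\ge3$, and for $r=2$ Theorem \ref{thmELV} is more precise than our bound.

The proof uses no grid. It starts from a long path whose nodes are well linked through the rest of the graph, a structure taken from Diestel, Jensen, Gorbunov and Thomassen \cite{DJGT} and Leaf and Seymour \cite{LS}. A Schur complement replaces the rest of the graph by a matrix with many nonzero minors. The main new step is to show that any such matrix can be given a large kernel by changing only the entries that belong to the path.

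Section \ref{secprel} collects the tools we need, including a certificate for $\egd(G)\ge r$. Section \ref{secmat} is linear algebraic and contains the new step. In Section \ref{secmain} we prove the main theorem. In Section \ref{sectight} we examine how tight it is and state the remaining questions.

\section{Preliminaries}\label{secprel}

\subsection{Preliminaries about graphs}

Graphs are finite, simple and nonempty. We identify a component of a graph with its node set. An {\em $A$--$B$ path} meets $A$ only in its first node and $B$ only in its last node. We use tree-width through the following theorem of Seymour and Thomas.

\begin{theorem}\cite{ST}\label{thmhaven}
If $\tw(G)\ge h-1$, then one can assign to each set $S$ of fewer than $h$ nodes a component $\beta(S)$ of $G\backslash S$, in such a way that $S\subseteq S'$ implies $\beta(S')\subseteq\beta(S)$.
\end{theorem}

\subsection{Preliminaries about positive semidefinite matrices}

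We write $Z[A,B]$ for a submatrix, $Z[A]=Z[A,A]$, and $x[A]$ for a subvector. Let $\SSS(G)$ be the space of symmetric matrices indexed by $V(G)$ that vanish at all pairs of distinct nonadjacent nodes. A property holds for {\em generic} elements of a linear space if it holds outside the zero set of a nonzero polynomial.

\begin{definition}
Let $Z\in\SSS^n$ be psd with corank $r\ge 1$. Let $P$ be an $n\times r$ matrix whose columns form a basis of $\Ker Z$, and let $p_1^\sfT,\dots,p_n^\sfT$ be its rows. We call $Z$ an {\em $r$-certificate} if the matrices $p_ip_i^\sfT$ span $\SSS^r$.
\end{definition}

The spanning condition is the extremality criterion for correlation matrices of Li and Tam \cite{LT}, and it is dual nondegeneracy in the sense of \cite{AHO}. It does not depend on the choice of $P$. Certificates are preserved by positive scaling, and by $Z\mapsto DZD$ for $D$ diagonal and invertible.

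\begin{lemma}\label{lemcert}
If $H$ is a minor of $G$ and $\SSS(H)$ contains an $r$-certificate, then $\egd(G)\ge r$ and $\nu(G)\ge r$.
\end{lemma}

\begin{proof}
Let $Z$ be the certificate, with $P$ and $p_i$ as above. Any symmetric $X$ with $ZX=0$ has the form $PRP^\sfT$ with $R\in\SSS^r$. By the spanning condition, such an $X$ is determined by its diagonal entries $p_i^\sfT Rp_i$. In particular $Z$ has the Strong Arnold Property for the subgraph of $H$ formed by its nonzero off-diagonal entries. Minor monotonicity gives $\nu(G)\ge r$.

Now let $U=\{i:p_i\ne0\}$. As $Z$ is psd, the kernel of $Z[U]$ consists of the restrictions to $U$ of the vectors in $\Ker Z$, so $Z[U]$ is an $r$-certificate. We may therefore assume that no $p_i$ is zero and, after diagonal scaling, that all $p_i$ are unit vectors. Set $w_{ij}=-Z_{ij}$ for $ij\in E(H)$. Every feasible $X$ satisfies
$$2\sum_{ij\in E(H)}w_{ij}X_{ij}={\rm tr}\,Z-{\rm tr}(ZX)\le{\rm tr}\,Z,$$
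with equality exactly when $ZX=0$. The matrix $PP^\sfT$ is feasible and attains equality, and by the first paragraph no other feasible matrix does. Since it has rank $r$, we get $\egd(G)\ge\egd(H)\ge r$.
\end{proof}

\begin{lemma}\label{lemschur}
If $D$ is positive definite and $J-K^\sfT D^{-1}K$ is an $r$-certificate, then so is
$$Z=\begin{pmatrix}J&-K^\sfT\\-K&D\end{pmatrix}.$$
\end{lemma}

\begin{proof}
The matrix $Z$ is psd, and its kernel consists of the vectors $(x,D^{-1}Kx)$ with $x\in\Ker(J-K^\sfT D^{-1}K)$. The rows $p_i$ in the first block already satisfy the spanning condition.
\end{proof}

\section{Tridiagonal perturbations of linked matrices}\label{secmat}

This section deals with matrices only. The hypothesis that we will later extract from a graph is the following.

\begin{definition}
A matrix $\Gamma\in\SSS^N$ is {\em $k$-linked} if $\Gamma[A,B]$ is nonsingular whenever $A,B\subseteq[N]$ are disjoint and $1\le|A|=|B|\le k$.
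\end{definition}

\begin{theorem}\label{thmmat}
Let $r\ge2$ and $N=\lceil 3r^2/4\rceil$. For every $(r-1)$-linked matrix $\Gamma\in\SSS^N$ there is a tridiagonal matrix $J\in\SSS^N$ such that $J-\Gamma$ is an $r$-certificate.
\end{theorem}

The kernel of $J-\Gamma$ will be close to the span of $r$ vectors supported on disjoint intervals. The next definition lists what these vectors have to satisfy.

\begin{definition}
A {\em block system} of order $r$ for $\Gamma\in\SSS^N$ consists of a partition of $[N]$ into nonempty consecutive intervals $T_1,\dots,T_r$, vectors $y_j\in\oR^N$ with support exactly $T_j$, and a matrix $M\in\SSS^N$ with $M-\Gamma$ tridiagonal, such that
\begin{itemize}
\item[(B1)] $y_i^\sfT My_j=0$ for all $i\ne j$;
\item[(B2)] for each $j$, the vectors $(My_1)[T_j],\dots,(My_{j-1})[T_j]$ are linearly independent.
\end{itemize}
\end{definition}

Theorem \ref{thmmat} is the combination of Lemma \ref{lempert}, which turns a block system into a certificate, and Lemma \ref{lemblock}, which constructs one.

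\subsection{From block systems to certificates}

We use a transversality argument, of the kind that underlies the minor monotonicity of Colin de Verdi\`ere's parameters.

\begin{lemma}\label{lempert}
If $\Gamma$ has a block system of order $r$, then $J-\Gamma$ is an $r$-certificate for some symmetric tridiagonal matrix $J$.
\end{lemma}

\begin{proof}
Multiply $\Gamma$ and $M$ on both sides by $\Diag(y_1+\dots+y_r)$. This allows us to assume that $y_j$ is the incidence vector of $T_j$. By adding a diagonal matrix to $M$, which does not affect (B1) or (B2), we may also assume that $y_j^\sfT My_j=0$ for all $j$.

Write $s\sim t$ if $s,t$ are consecutive elements of the same interval. For $u\in\oR^N$ close to the all-ones vector $\one$, define $L(u)\in\SSS^N$ by
$$L(u)_{st}=-1\ \text{ if } s\sim t,\qquad L(u)_{tt}=\sum_{s\sim t}u_s/u_t,$$
with all other entries zero. Let $U=U(u)$ be the $N\times r$ matrix whose $j$-th column agrees with $u$ on $T_j$ and is zero elsewhere. Then $L(u)U=0$. Let $V$ be the $N\times(N-r)$ matrix whose columns are the unit vectors $e_t$, for all $t$ except the first element of each interval. The square matrix $(U\ V)$ is invertible. Moreover $V^\sfT L(\one)V$ is positive definite, since $L(\one)$ is the Laplacian of a disjoint union of paths and one node of each path has been removed.

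For $\delta\in\oR^r$, let $\Delta(\delta)$ be the diagonal matrix with entry $\delta_j$ throughout $T_j$. Set
$$F=\Delta(\delta)-M,\qquad Z=L(u)+\epsilon F .$$
For $(\epsilon,u,\delta)$ near $(0,\one,0)$ the block $V^\sfT ZV$ is positive definite. Its Schur complement in $(U\ V)^\sfT Z(U\ V)$ equals $\epsilon\Psi$, where
$$\Psi(\epsilon,u,\delta)=U^\sfT FU-\epsilon\,U^\sfT FV(V^\sfT ZV)^{-1}V^\sfT FU\ \in\SSS^r .$$
The map $\Psi$ is smooth, and $\Psi(0,\one,0)=0$ by (B1) and our normalization.

We claim that the derivative of $\Psi$ with respect to $(u,\delta)$ at $(0,\one,0)$ is surjective. Let $Q\in\SSS^r$ be orthogonal to its image. Varying $\delta_j$ gives $Q_{jj}=0$. Varying $u_t$ for $t\in T_j$ then gives
$$\sum_{i\ne j}Q_{ij}\,(My_i)[T_j]=0 .$$
For $j=r$, condition (B2) shows that the last row and column of $Q$ vanish. Continuing with $j=r-1,r-2,\dots$ yields $Q=0$, which proves the claim.

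By the implicit function theorem, for small $\epsilon>0$ there is a pair $(u,\delta)$ near $(\one,0)$ at which $\Psi=0$ and the derivative with respect to $(u,\delta)$ is still surjective. Fix such $\epsilon,u,\delta$. Then $Z$ is psd of corank $r$, and the columns of
$$P=U-V(V^\sfT ZV)^{-1}V^\sfT ZU$$
form a basis of its kernel. The identity $\epsilon\Psi=P^\sfT ZP$ holds for all nearby parameters, and $ZP=0$ at the chosen point. So the derivative of $\epsilon\Psi$ in any direction $(\dot u,\dot\delta)$ is $P^\sfT\dot ZP$. Only the diagonal of $Z$ depends on $(u,\delta)$, so this derivative is a linear combination of the matrices $p_tp_t^\sfT$. By surjectivity these matrices span $\SSS^r$. Thus $Z/\epsilon$ is an $r$-certificate, and $J=Z/\epsilon+\Gamma$ is tridiagonal.
\end{proof}

\subsection{Constructing a block system}

We choose each vector orthogonal, with respect to $\Gamma$, to earlier ones. This is in the spirit of the sequential construction of Lov\'asz, Saks and Schrijver \cite{LSS}. The difficulty is that each new vector may lower by two the rank of $\Gamma$ on the spaces that remain available. We avoid this loss by adding two vectors at a time, on adjacent intervals. These two need not be orthogonal for $\Gamma$, because a tridiagonal entry can cancel their product afterwards.

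Fix a $k$-linked matrix $\Gamma\in\SSS^N$. Given vectors $y_1,\dots,y_i\in\oR^N$ and $A\subseteq[N]$, set
$$\WW(A)=\{x\in\oR^N:\ {\rm supp}\,x\subseteq A,\ \ x^\sfT\Gamma y_1=\dots=x^\sfT\Gamma y_i=0\}.$$

\begin{definition}
The family $y_1,\dots,y_i$ is {\em good on} $Y\subseteq[N]$ if
\begin{itemize}
\item[(G1)] $\dim\WW(A)=|A|-i$ for all $A\subseteq Y$ with $|A|\ge i$;
\item[(G2)] the bilinear form $x^\sfT\Gamma z$ on $\WW(A)\times\WW(B)$ is nondegenerate for all disjoint $A,B\subseteq Y$ with $i\le|A|=|B|\le k$.
\end{itemize}
\end{definition}

Condition (G1) says that $\Gamma y_1,\dots,\Gamma y_i$ remain linearly independent when restricted to any $i$ elements of $Y$. Since $\Gamma$ is $k$-linked, the empty family is good on $[N]$.

\begin{lemma}\label{lempair}
Let $y_1,\dots,y_i$ be good on $Y$, where $i+2\le k$. Let $T,T'\subseteq Y$ be disjoint, with $|T|=i+2$ and $|T'|=k$. Then, for generic $(y,y')\in\WW(T)\times\WW(T')$, the family $y_1,\dots,y_i,y,y'$ is good on $Y'=Y\setminus(T\cup T')$.
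\end{lemma}

\begin{proof}
We write $\WW$ for the spaces of the old family and $\WW'$ for those of the new one. Note that $\dim\WW(T)=2$.

Let $A\subseteq Y'$ with $i+2\le|A|\le k$. For $v\in\oR^N$, let $v_A\in\WW(A)^*$ be the functional $x\mapsto x^\sfT\Gamma v$. Choose sets $T^+$ and $T^-$ of size $|A|$ with $T\subseteq T^+\subseteq T\cup T'$ and $T^-\subseteq T'$. By (G2), the map $v\mapsto v_A$ is a bijection onto $\WW(A)^*$ both from $\WW(T^+)$ and from $\WW(T^-)$. Hence
\begin{equation}\label{eqinj}
v\mapsto v_A\ \text{ is injective on }\WW(T)\text{ and maps }\WW(T')\text{ onto }\WW(A)^*.
\end{equation}
For $|A|=i+2$ the space $\WW(A)$ has dimension 2. By \eqref{eqinj}, the functionals $y_A,y'_A$ are independent for generic $(y,y')$, so $\WW'(A)=0$. This gives (G1) for the new family.

For (G2), fix disjoint $A,B\subseteq Y'$ with $i+2\le|A|=|B|\le k$. By (G2) for the old family, for each $v\in\oR^N$ there is a unique $\hat v\in\WW(B)$ with $\hat v_A=v_A$. Define the bilinear form $\Phi(v,z)=z_B(\hat v)$ and the polynomial
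$$d(y,y')=\Phi(y,y)\,\Phi(y',y')-\Phi(y,y')\,\Phi(y',y).$$

Suppose that $d(y,y')\ne0$, and let $x\in\WW'(B)$ be orthogonal to $\WW'(A)$ with respect to $\Gamma$. Then $x_A$ vanishes on $\Ker y_A\cap\Ker y'_A$, so $x=\hat v$ for some $v=ay+by'$. The condition $x\in\WW'(B)$ gives $\Phi(v,y)=\Phi(v,y')=0$. Thus $a=b=0$ and $x=0$. Since $\WW'(A)$ and $\WW'(B)$ have equal dimension by (G1), the form on $\WW'(A)\times\WW'(B)$ is nondegenerate.

It remains to check that $d$ is not identically zero on $\WW(T)\times\WW(T')$. For $y\in\WW(T)$, consider the linear forms $\ell_y=\Phi(y,\cdot)$ and $m_y=\Phi(\cdot,y)$ on $\WW(T')$. Let $y\ne0$. By \eqref{eqinj}, applied to both $A$ and $B$, we have $\hat y\ne0$ and $y_B\ne0$. Also, as $z$ ranges over $\WW(T')$, the functional $z_B$ ranges over $\WW(B)^*$ and the vector $\hat z$ ranges over $\WW(B)$. Hence $\ell_y\ne0$ and $m_y\ne0$.

Let $q$ be the quadratic form $z\mapsto\Phi(z,z)$ on $\WW(T')$. If $d$ were identically zero, then $\ell_ym_y=\Phi(y,y)\,q$ for every $y$. So $q$ would be nonzero and divisible by $\ell_y$ for every $y\ne0$. But $y\mapsto\ell_y$ is an injective linear map on a space of dimension 2. Thus $q$ would have infinitely many pairwise nonproportional linear factors, which is impossible.

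There are finitely many sets $A,B$, so the lemma follows.
\end{proof}

\begin{lemma}\label{lemblock}
Let $r\ge2$ and $N=\lceil3r^2/4\rceil$. Every $(r-1)$-linked matrix $\Gamma\in\SSS^N$ has a block system of order $r$.
\end{lemma}

\begin{proof}
Set $k=r-1$. Choose the lengths of the intervals as follows:
\begin{itemize}
\item $|T_{i+1}|=i+2$ and $|T_{i+2}|=r-1$ for each even $i$ with $0\le i\le r-3$;
\item $|T_{r-1}|=r-1$ if $r$ is even;
\item $|T_r|=r$.
\end{itemize}
For odd $r$ these lengths add up to $\frac{r^2-1}{4}+\frac{(r-1)^2}{2}+r=\frac{3r^2+1}{4}$. For even $r$ they add up to $\frac{r(r-2)}{4}+\frac{(r-1)(r-2)}{2}+2r-1=\frac{3r^2}{4}$. So the total is $N$ in both cases.

Suppose that $i<r$ is even and that $y_1,\dots,y_i$ have been chosen, forming a family that is good on $T_{i+1}\cup\dots\cup T_r$. This holds for $i=0$. For $j>i$ we have $|T_j|\ge i+1$. So by (G1), removing any element of $T_j$ lowers the dimension of $\WW(T_j)$, and a generic vector of $\WW(T_j)$ has support exactly $T_j$.

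If $i=r-1$, take for $y_r$ a generic vector of $\WW(T_r)$. Otherwise take a generic pair $(y_{i+1},y_{i+2})\in\WW(T_{i+1})\times\WW(T_{i+2})$. When $i\le r-3$, Lemma \ref{lempair} shows that the extended family is good on the remaining intervals, and the construction continues. When $i=r-2$ it is finished.

For each such pair, let $t$ be the last element of $T_{i+1}$, so that $t+1$ is the first element of $T_{i+2}$. Both $T_{i+1}$ and $T_{i+2}\setminus\{t+1\}$ have at least $i+1$ elements, and $i+1\le k$. Apply (G2) to subsets of size $i+1$ of these two sets. Since $y_{i+1}$ is generic, we obtain
\begin{equation}\label{eqx}
x^\sfT\Gamma y_{i+1}\ne0\quad\text{for some }x\in\WW(T_{i+2}\setminus\{t+1\}),
\end{equation}
where $\WW$ refers to $y_1,\dots,y_i$.

Let $M$ be obtained from $\Gamma$ by subtracting, for each pair, the number
$$\frac{y_{i+1}^\sfT\Gamma y_{i+2}}{(y_{i+1})_t\,(y_{i+2})_{t+1}}$$
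from the entries $(t,t+1)$ and $(t+1,t)$. Then $M-\Gamma$ is tridiagonal and $y_{i+1}^\sfT My_{i+2}=0$. If $a\ne b$ do not form a pair, then $(My_a)[T_b]=(\Gamma y_a)[T_b]$, and so $y_a^\sfT My_b=y_a^\sfT\Gamma y_b=0$. This proves (B1).

For $j=i+1$ with $i$ even, (B2) follows from (G1). For $j=i+2$, condition (G1) shows that $(My_1)[T_j],\dots,(My_i)[T_j]$ are independent. The vector $x[T_j]$ from \eqref{eqx} is orthogonal to all of them. On the other hand $x_t=x_{t+1}=0$, so $x^\sfT My_{i+1}=x^\sfT\Gamma y_{i+1}\neq0$. Hence $(My_{i+1})[T_j]$ is not in their span, and (B2) holds for this $j$ too.
\end{proof}

\section{Graphs with extreme Gram dimension at most $r$}\label{secmain}

We can now state and prove the main theorem.

\begin{theorem}\label{thmmain}
Let $r\ge1$. If $\egd(G)\le r$ or $\nu(G)\le r$, then
$$\sla(G)\le\lda(G)\le\tw(G)+1\le\frac{r(3r+10)}{4}.$$
\end{theorem}

Only the last inequality needs proof, in view of \eqref{eqchain}. To apply Theorem \ref{thmmat} we take two further steps.
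\begin{itemize}
\item[(1)] {\bf Finding a linked path:} A graph of large tree-width has a minor containing a long path whose nodes are well linked through the remaining nodes (Section \ref{secpath}).
\item[(2)] {\bf Reduction to a linked matrix:} Eliminating the remaining nodes, with generic weights, leaves a linked matrix on the path (Section \ref{secred}).
\end{itemize}

\subsection{Finding a linked path}\label{secpath}

The next lemma is a version for paths of the mesh lemma of \cite{DJGT}; see also \cite{LS}. The argument is theirs, and we include it to obtain the exact form that we need.

\begin{lemma}\label{lemmesh}
Let $N,k\ge1$ and $\tw(G)\ge N+k-1$. Then $G$ has a minor $H$, whose node set is the disjoint union of $[N]$ and a set $C$, such that
\begin{itemize}
\item[(i)] $1,2,\dots,N$ is a path in $H$;
\item[(ii)] any disjoint $A,B\subseteq[N]$ with $|A|=|B|\le k$ are joined by $|A|$ disjoint paths, each of which has a nonempty interior contained in $C$.
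\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta$ be given by Theorem \ref{thmhaven} with $h=N+k$. A {\em chain} is a sequence of disjoint connected node sets in which consecutive sets are joined by an edge. Call a set $S$ of at most $N$ nodes {\em admissible} if it is empty, or if there is a chain avoiding $\beta(S)$ whose sets contain exactly one node of $S$ each and together cover $S$. Here it is enough to find a chain covering $S$ whose sets contain at most one node of $S$ each, because a set containing none can be merged with a neighbor in the sequence.

Choose an admissible $S$ with $|\beta(S)|$ minimum and, subject to this, with $|S|$ minimum. Put $C=\beta(S)$, and let $Y_s$ be the set of the chain that contains $s\in S$.

Every $s\in S$ has a neighbor in $C$. Otherwise $\beta(S\setminus\{s\})=C$ and $S\setminus\{s\}$ is admissible. Next, $|S|=N$. Otherwise pick $v\in C$ adjacent to the node of $S$ in the last set of the chain, or any $v\in C$ if $S$ is empty. Appending $\{v\}$ to the chain shows that $S\cup\{v\}$ is admissible, although $\beta(S\cup\{v\})\subseteq C\setminus\{v\}$.

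Let $A,B\subseteq S$ be disjoint with $|A|=|B|\le k$. Let $G'$ be obtained from $G[C\cup A\cup B]$ by deleting the edges inside $A\cup B$. Suppose that $G'$ does not contain $|A|$ disjoint $A$--$B$ paths. By Menger's theorem, $G'$ has a set $R$ separating $A$ from $B$ with $|R|<|A|$, together with $|R|$ disjoint $A$--$B$ paths that contain exactly one node of $R$ each.

Since $|S\cup R|<N+k$, the set $C'=\beta(S\cup R)\subseteq C$ is defined. It is connected in $G'\backslash R$, so in that graph it cannot be reached from both $A\setminus R$ and $B\setminus R$. By symmetry, assume that it cannot be reached from $A\setminus R$. Set $S'=(S\setminus A)\cup R$. All neighbors of $C'$ outside $C'$ lie in $S'$, so $C'$ is a component of $G\backslash S'$. As $S'\subseteq S\cup R$, it follows that $\beta(S')=C'$.

For each of the $|R|$ paths, let $a\in A$ be its first node and $z$ its node in $R$. If $z\notin B$, add to $Y_a$ the segment of the path from $a$ to $z$. This segment lies in $C\cup\{a\}$. It avoids $C'$, because its nodes other than $z$ can be reached from $A\setminus R$ in $G'\backslash R$. The enlarged sets form a chain that avoids $C'$ and covers $S'$, and each contains at most one node of $S'$. So $S'$ is admissible, with $\beta(S')\subseteq C$ and $|S'|<|S|$. This contradicts the choice of $S$.

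Finally, contract each $Y_s$ to the node $s$, delete all other nodes outside $C$, and number $S$ in the order of the chain. The resulting minor satisfies (i) and (ii).
\end{proof}

\subsection{Reduction to a linked matrix}\label{secred}

Disjoint paths produce nonzero minors for generic weights. This is a familiar principle, used for instance in \cite{LLW}.

\begin{lemma}\label{lemgamma}
Let $H$ be as in Lemma \ref{lemmesh}. There are a positive definite matrix $D\in\SSS(H[C])$ and a matrix $K\in\oR^{C\times[N]}$, with $K_{vt}=0$ unless $vt\in E(H)$, such that $\Gamma=K^\sfT D^{-1}K$ is $k$-linked.
\end{lemma}

\begin{proof}
The allowed pairs $(D,K)$ form a nonempty open subset of a linear space, and each minor $\det\Gamma[A,B]$ is a rational function on it. So it suffices to make one minor nonzero at a time.

Given $A$ and $B$, take paths as in Lemma \ref{lemmesh}(ii). Let $F$ be the matrix indexed by $C$ with entry 1 at the edges of these paths that lie inside $C$, and 0 elsewhere. Then $D=I-F/3$ is positive definite. Moreover $D^{-1}=\sum_{m\ge0}(F/3)^m$ has a positive entry at two nodes of the same path, and a zero entry at two nodes of different paths. Put $K_{vt}=1$ if $vt$ is an edge of one of the paths, and $K_{vt}=0$ otherwise. Then $\Gamma[A,B]$ has exactly one nonzero entry in each row and each column.
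\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Set $N=\lceil3(r+1)^2/4\rceil$ and suppose that $\tw(G)\ge N+r-1$. Apply Lemmas \ref{lemmesh} and \ref{lemgamma} with $k=r$, obtaining $H$, $D$, $K$ and an $r$-linked matrix $\Gamma=K^\sfT D^{-1}K$. By Theorem \ref{thmmat}, there is a tridiagonal $J$ such that $J-\Gamma$ is an $(r+1)$-certificate. By Lemma \ref{lemschur}, the matrix
$$\begin{pmatrix}J&-K^\sfT\\-K&D\end{pmatrix}$$
is an $(r+1)$-certificate as well. It lies in $\SSS(H)$ because $1,\dots,N$ is a path in $H$. Lemma \ref{lemcert} now gives $\egd(G)\ge r+1$ and $\nu(G)\ge r+1$, contrary to the hypothesis. Therefore
$$\tw(G)+1\le N+r-1\le\frac{3(r+1)^2+1}{4}+r-1=\frac{r(3r+10)}{4}.\qedhere$$
\end{proof}

Since $r(3r+10)/4<\frac34(r+\frac53)^2$, we can restate the result as a two-sided estimate.

\begin{corollary}\label{cortwo}
For every graph $G$, both $\egd(G)$ and $\nu(G)$ lie between
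$$\sqrt{\tfrac43(\tw(G)+1)}-\tfrac53\qquad\text{and}\qquad\tw(G)+1 .$$
In particular, $\egd(G)\le\nu(G)\,(3\nu(G)+10)/4$.
\end{corollary}

\section{Tightness of the bound}\label{sectight}

\subsection{The exponent}

Let $n=\binom{r+2}{2}-1=r(r+3)/2$. Then $\egd(K_n)=r$ by \eqref{eqKn}, while $\tw(K_n)+1=n$ and $\sla(K_n)\ge n/2$. Together with Theorem \ref{thmmain} this gives the following.

\begin{corollary}
For every $r\ge1$,
$$\frac{r(r+3)}{2}\le\max_{\egd(G)\le r}\big(\tw(G)+1\big)\le\frac{r(3r+10)}{4},$$
and the maximum of $\sla(G)$ over the same graphs is $\Theta(r^2)$.
\end{corollary}

For $\nu$ the extremal examples are sparse. If $Z$ has the Strong Arnold Property and kernel basis $P$, then a matrix $R$ is determined by the entries of $PRP^\sfT$ on the diagonal and the edges. Hence $\binom{\nu(G)+1}{2}\le|V(G)|+|E(G)|$. Bounded-degree expanders on $n$ nodes have tree-width $\Omega(n)$ \cite{GM}, and by this inequality they have $\nu(G)=O(\sqrt n)$. So the largest tree-width of a graph with $\nu(G)\le r$ is also $\Theta(r^2)$.

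\subsection{Highly connected graphs}

We now show that the constant $3/4$ can be replaced by $1/2+o(1)$ when the connectivity is large.

\begin{lemma}\label{lemconn}
Suppose that $G$ has an $r$-connected subgraph $G_0$ and $N=\binom{r+1}{2}$ further nodes, each with at least $r$ neighbors in $G_0$. Then $\egd(G)\ge r$.
\end{lemma}

\begin{proof}
Let $m=|V(G_0)|$. By the theorem of Lov\'asz, Saks and Schrijver \cite{LSS}, the nodes of $G_0$ can be labeled by vectors in $\oR^{m-r}$ so that nonadjacent nodes get orthogonal vectors and any $m-r$ of the vectors are independent. Their Gram matrix $Z_0\in\SSS(G_0)$ has corank $r$, and a nonzero vector in its kernel has fewer than $r$ zero entries. So if the columns of $P_0$ form an orthonormal basis of $\Ker Z_0$, then any $r$ rows of $P_0$ are independent.

Choose an $r\times N$ matrix $X$ with columns $x_t$ such that the matrices $x_tx_t^\sfT$ span $\SSS^r$. After a linear transformation we may assume that $XX^\sfT=I$. Then $I-X^\sfT X$ is an $r$-certificate with kernel basis $X^\sfT$. Choose $K$ with $P_0^\sfT K=X$ whose $t$-th column is supported on the neighbors of the $t$-th further node. As $\epsilon\downarrow0$,
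$$I-\epsilon K^\sfT(Z_0+\epsilon I)^{-1}K\ \longrightarrow\ I-K^\sfT P_0P_0^\sfT K=I-X^\sfT X .$$

Any symmetric matrix close enough to an $r$-certificate $Z$ becomes an $r$-certificate after a small change of its diagonal. To see this, take the Schur complement with respect to a largest positive definite principal submatrix of $Z$. It vanishes at $Z$, and its derivative there is $\dot Z\mapsto P^\sfT\dot ZP$ for a kernel basis $P$. This derivative maps the diagonal matrices onto $\SSS^r$, so the implicit function theorem applies. The spanning condition persists by continuity.

Thus $J-\epsilon K^\sfT(Z_0+\epsilon I)^{-1}K$ is an $r$-certificate for some $\epsilon>0$ and some diagonal $J$. Apply Lemma \ref{lemschur} to $J$, $\sqrt\epsilon K$ and $Z_0+\epsilon I$, and then Lemma \ref{lemcert}.
\end{proof}

\begin{theorem}\label{thmconn}
For every $\epsilon\in(0,1)$ there is a constant $c$ such that every graph $G$ with $n$ nodes and connectivity $\kappa\ge c\sqrt n$ satisfies
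$$(1-\epsilon)\sqrt{2n}\le\egd(G)\le\sqrt{2n}.$$
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{eqKn}. For the lower bound, note that $n\ge c^2$, so we may assume that $n$ is large in terms of $\epsilon$. Set $r=\lceil(1-\epsilon)\sqrt{2n}\rceil$, so that $\binom{r+1}{2}\le(1-\epsilon)n$. Let $R$ contain each node independently with probability $p=\epsilon/2$.

We use the sampling theorem of \cite{CGGHK}: if $\kappa p^2$ exceeds a sufficiently large constant times $\log n$, then $G[R]$ has connectivity $\Omega(\kappa p^2)$ with probability $1-e^{-\Omega(\kappa p^2)}$. By Chernoff's bound, with probability tending to one we also have $|R|\le\epsilon n$, and every node has at least $p\kappa/2$ neighbors in $R$. So for large $c$ some choice of $G_0=G[R]$ satisfies the hypothesis of Lemma \ref{lemconn}.
\end{proof}

\subsection{Open questions}

We conjecture that complete graphs are exactly extremal, that is,
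$$\egd(G)\le r\ \Longrightarrow\ \tw(G)+1\le\frac{r(r+3)}{2}.$$
Equivalently, $\egd(G)\ge\egd(K_{\tw(G)+1})$ for every graph $G$. This holds for $r=1$, since $\egd(K_3)=2$. It holds for $r=2$ by Theorem \ref{thmELV} and \eqref{eqchain}, applied to the blocks of $G$. By Theorem \ref{thmconn} it holds asymptotically for highly connected graphs. In general our bound exceeds it by a factor $3/2+o(1)$. The excess comes from the intervals $T_2,T_4,\dots$ in Lemma \ref{lemblock}, which have length about $r$, although (B1) and (B2) only force $|T_j|\ge j$.

It was asked in \cite{ELV} whether $\egd(G)\le\nu(G)$ for all graphs. Corollary \ref{cortwo} gives a quadratic bound in this direction, but the question itself remains open.

\end{document}
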